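\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\d{\mathrm{d}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\Pb{\mathbf{P}}
\def\CD{\mathcal{D}}
\def\CE{\mathcal{E}}
\def\CV{\mathcal{V}}
\def\BB{\mathbb{B}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\VV{\mathbb{V}}
\def\sph{\mathbb{S}^{d-1}}
\def\fb{\mathfrak{b}}
\newcommand{\fall}[2]{{#1}^{\underline{#2}}}

\begin{document}

\title{A short proof of the addition formula on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan Xu proved that the orthogonal polynomials for the weight $(1-t)^\g(t^2-\|x\|^2)^{\mu-\frac12}$ on the cone $\|x\|\le t\le 1$ are eigenfunctions of a second order differential operator, and that their reproducing kernels are averages of one Gegenbauer polynomial. Both results are read off here from a single elementary generating function. No explicit orthogonal basis is used, and no addition formula or differential equation on another domain is assumed. The closed formula is also proved for weights with an extra factor $t^\b$ and on the surface of the cone, for all parameters covered by the original theorems.
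\end{abstract}

\maketitle

\section{Introduction}

Much of the analysis on the unit sphere rests on two facts: spherical harmonics are eigenfunctions of the Laplace--Beltrami operator, and their reproducing kernels are given by an addition formula in terms of one Gegenbauer polynomial. Both facts have counterparts on the ball and on the simplex \cite{DX}. Xu \cite{X20} found that they also have counterparts on the cone
$$
  \VV^{d+1}=\{(x,t)\in\RR^d\times\RR: \|x\|\le t\le 1\}
$$
for the weight $(1-t)^\g(t^2-\|x\|^2)^{\mu-\frac12}$. He extended the addition formula to weights with a factor $t^\b$ and to the conic surface, and derived from it a convolution structure and the Ces\`aro summability of the orthogonal series.

The proof of the addition formula in \cite{X20} is a reduction to two earlier ones. The kernel is written in an explicit orthogonal basis, and the inner sum is evaluated by the addition formula on the ball \cite{X99}. After a comparison of norms, what remains is recognized as a kernel on a triangle. This is evaluated by the addition formula on the simplex, which in turn comes from the one for Dunkl's $h$-harmonics \cite{X97}. The recent extension to more general domains in \cite{X26} also passes through the simplex. The differential equation is verified separately in \cite{X20}, on the same basis, from the equations on the interval and on the ball.

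Our aim is to prove these theorems directly. The addition formula says that the reproducing kernel $\Pb_n$ is the average of a Gegenbauer polynomial $Z_{2n}^\l(\xi)$ for an explicit function $\xi$. We average the power $\xi^{2n}$ instead. This gives a symmetric polynomial kernel $M_n$, whose action on all polynomials is described by one identity, \eqref{eq:GF} below. The identity comes from two beta integrals and the fact that the Lorentz quadratic form is affine along a null direction. Its leading term gives the addition formula, and its next term gives the differential equation. The only results that we quote are the one-variable formulas listed in Subsection \ref{sec:one}.

Several ideas are borrowed. The kernel $M_n$ is a conic analogue of the Bernstein--Durrmeyer kernel, and we diagonalize it by the argument, symmetry together with preservation of degree, that Derriennic \cite{D81,D85} used on the interval and the simplex. The same principle is applied to product formulas in \cite{CGL}, and reproducing kernels on the simplex are expressed through kernels of Bernstein type in \cite{GS}. Lemma \ref{lem:key} is a form of the classical Laplace transform of the Riesz measures on the Lorentz cone \cite[Chapter VII]{FK}. To handle the factor $t^\b$ we raise the index of a Gegenbauer polynomial by an identity from \cite{X15}, as is done in \cite{X20}, and we include its short proof. The theorems themselves are Xu's. What is new, to our knowledge, is the identity \eqref{eq:GF} and the proof by way of $M_n$.

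Section 2 contains the preliminaries. The generating function and the differential equation are in Section 3. The addition formula is proved for the solid cone in Section 4 and for its surface in Section 5. We do not revisit the Laguerre and reflection invariant weights of \cite{X20}, or the differential equation on the surface.

\section{Preliminary}

\subsection{Reproducing kernels and symmetric operators}
Let $\o$ be a probability measure with compact support in a Euclidean space. Let $\Pi_k$ be the space of polynomials of degree at most $k$ restricted to the support, with $\Pi_{-1}=\{0\}$ and with the inner product of $L^2(\o)$. We write $\CV_k(\o)$ for the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k$ and $\Pb_k(\o;\cdot,\cdot)$ for its reproducing kernel. A kernel and its integral operator are denoted by the same letter, so that $Kf(X)=\int K(X,Y)f(Y)\,\d\o(Y)$.

\begin{lem}\label{lem:diag}
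Let $T$ be a symmetric linear operator on polynomials and let $\tau_0,\tau_1,\ldots$ be real numbers. Suppose that, for each $k$, we have $Tf-\tau_kf\in\Pi_{k-1}$ for all $f$ in a set that spans $\Pi_k$ modulo $\Pi_{k-1}$. Then $Tf=\tau_kf$ for $f\in\CV_k(\o)$. If $T$ has a polynomial kernel, then this kernel is $\sum_k\tau_k\Pb_k(\o;\cdot,\cdot)$.
\end{lem}

\begin{proof}
By induction on $k$, the operator $T-\tau_k$ maps $\Pi_k$ into $\Pi_{k-1}$. If $f\in\CV_k(\o)$ and $g\in\Pi_{k-1}$, then $\la Tf,g\ra=\la f,Tg\ra=0$. Thus $Tf-\tau_kf$ lies in $\Pi_{k-1}$ and is orthogonal to it, so it is zero. For the last claim, expand the kernel, as a function of $Y$, in orthonormal bases of the spaces $\CV_k(\o)$.
\end{proof}

One such spanning set consists of the $k$-th powers of linear forms.

\subsection{Beta integrals and Gegenbauer polynomials}\label{sec:one}
Write $(c)_k=c(c+1)\cdots(c+k-1)$ and $\fall{n}{k}=n(n-1)\cdots(n-k+1)$. For $c_1,c_2>0$, let $\fb_{c_1,c_2}$ be the probability measure on $[0,1]$ proportional to $s^{c_1-1}(1-s)^{c_2-1}\d s$. Then
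\begin{align}
 \int s^i(1-s)^j\,\d\fb_{c_1,c_2}(s)&=\frac{(c_1)_i(c_2)_j}{(c_1+c_2)_{i+j}}, \label{eq:beta}\\
 \int \big(sA+(1-s)B\big)^{-c_1-c_2}\,\d\fb_{c_1,c_2}(s)&=A^{-c_1}B^{-c_2}. \label{eq:Euler}
\end{align}
We need \eqref{eq:Euler} only for $A,B$ near $1$, where it follows from \eqref{eq:beta} by expanding in powers of $1-A$ and $1-B$.

For $c>-\frac12$, let $\nu_c$ be the probability measure on $[-1,1]$ proportional to $(1-v^2)^{c-\frac12}\d v$. Let $\nu_{-1/2}$ be its limit, which has mass $\frac12$ at each of $\pm1$. The odd moments of $\nu_c$ vanish, and
\begin{equation}\label{eq:mom}
  \int v^{2j}\,\d\nu_c(v)=\frac{(\frac12)_j}{(c+1)_j},\qquad c\ge-\tfrac12 .
\end{equation}
Since $(2c+1)_{2j}=4^j(c+\frac12)_j(c+1)_j$ and $(2j)!=4^j(\frac12)_j\,j!$, the binomial series gives
\begin{equation}\label{eq:Lorentz}
  \int (A-Bv)^{-2c-1}\,\d\nu_c(v)=(A^2-B^2)^{-c-\frac12},\qquad |B|<A.
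\end{equation}

The Gegenbauer polynomials $C_n^c$, $c>0$, are orthogonal for $\nu_c$. They and their multiples $Z_n^c=\frac{n+c}{c}C_n^c$ are generated by
\begin{equation}\label{eq:Gegen}
 \sum_{n\ge0}C_n^c(v)r^n=\frac1{(1-2rv+r^2)^{c}},\qquad
 \sum_{n\ge0}Z_n^c(v)r^n=\frac{1-r^2}{(1-2rv+r^2)^{c+1}},
\end{equation}
and the second series also defines $Z_n^0$. Finally, we use the classical expansions of powers \cite[\S18.18(iv)]{DLMF}. For $c\ge0$ and $\tau_{n,k}^c:=\fall{n}{k}/(c+1)_{n+k}$, they read
\begin{align}
 \frac{v^{2n}}{(\frac12)_n}&=\sum_{k=0}^n\tau_{n,k}^{c}\,Z_{2k}^c(v), \label{eq:pow1}\\
 \frac1{(c+\frac12)_n}\Big(\frac{1+v}2\Big)^n&=\sum_{k=0}^n\tau_{n,k}^{2c}\,Z_k^c(v). \label{eq:pow2}
\end{align}
Note that $\tau_{n,n}^c\ne0$ and that $\tau_{n,k}^c=0$ for $k>n$.

\section{Jacobi polynomials on the cone}

Let $d\ge1$, $\mu>-\frac12$, $\b\ge0$ and $\g>-1$. Let $\o$ be the probability measure on $\VV^{d+1}$ with density proportional to
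$$
  W_{\mu,\b,\g}(x,t)=(t^2-\|x\|^2)^{\mu-\frac12}\,t^\b(1-t)^\g,
$$
and set
$$
  \k=\mu+\tfrac{d-1}2,\qquad \a=\k+\tfrac\b2,\qquad \l=2\a+\g+1 .
$$
We write points of the cone as $X=(x,t)=(tx',t)$ and $Y=(y,s)=(sy',s)$, with $x',y'$ in the unit ball $\BB^d$. In these coordinates
\begin{equation}\label{eq:prod}
  \d\o(Y)=\d\fb_{2\a+1,\g+1}(s)\,\d\varpi(y'),
\end{equation}
where $\varpi$ is the probability measure on $\BB^d$ proportional to $(1-\|y'\|^2)^{\mu-\frac12}\d y'$.

\subsection{A generating function}
Assume $\mu\ge0$. We introduce an auxiliary variable $u$, carrying the measure $\nu_{\mu-\frac12}$, and put
$$
  w_0=\la x',y'\ra+u\sqrt{1-\|x'\|^2}\sqrt{1-\|y'\|^2}\in[-1,1].
$$
The symbol $\EE$ denotes integration over the auxiliary variables, of which $u$ is for now the only one. For $a\in\RR$ and $b\in\RR^d$, let
$$
  \ell(X)=at+\la b,x\ra,\qquad Q=(1-a)^2-\|b\|^2 .
$$

\begin{lem}\label{lem:key}
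For $x'\in\BB^d$ and $a,b,r$ near zero,
$$
 \int\EE\Big(1-a-\la b,y'\ra-r\,\frac{1+w_0}2\Big)^{-2\k-1}\d\varpi(y')
   =\big(Q-r(1-a+\la b,x'\ra)\big)^{-\k-\frac12}.
$$
\end{lem}

\begin{proof}
We have $w_0=\la\theta,\eta\ra$, where $\theta=(x',\sqrt{1-\|x'\|^2})$ is a unit vector and $\eta=(y',u\sqrt{1-\|y'\|^2})$. The distribution of $\eta$ is proportional to $(1-\|\eta\|^2)^{\mu-1}\d\eta$ on $\BB^{d+1}$ if $\mu>0$, and is uniform on the unit sphere if $\mu=0$. In both cases it is rotation invariant, and its first coordinate has distribution $\nu_\k$. The integrand is $(A-\la B,\eta\ra)^{-2\k-1}$ with $A=1-a-\frac r2$ and $B=(b,0)+\frac r2\theta$. By \eqref{eq:Lorentz}, the integral is $(A^2-\|B\|^2)^{-\k-\frac12}$. Since $\|\theta\|=1$, the terms in $r^2$ cancel, and $A^2-\|B\|^2=Q-r(1-a+\la b,x'\ra)$.
\end{proof}

For the rest of this section $\b=0$, so that $\a=\k$, and we put $w=w_0$. Define
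\begin{equation}\label{eq:Mn}
\begin{gathered}
  p=ts\,\frac{1+w}2,\qquad q=(1-t)(1-s),\\
  M_n(X,Y)=\sum_{i+j=n}\binom ni\frac{\EE(p^i)\,q^j}{(\a+\frac12)_i\,(\g+1)_j}.
\end{gathered}
\end{equation}
Here $2p=ts+\la x,y\ra+u\sqrt{t^2-\|x\|^2}\sqrt{s^2-\|y\|^2}$. As the odd moments of $u$ vanish, $M_n$ is a polynomial, and it is symmetric in $X$ and $Y$.

\begin{prop}\label{prop:GF}
Let $\b=0$, $\mu\ge0$ and $\g>-1$. For $a,b$ near zero,
\begin{equation}\label{eq:GF}
 (\l+1)_n\int\frac{M_n(X,Y)}{(1-\ell(Y))^{\l+1+n}}\,\d\o(Y)
  =Q^{-\a-\frac12}\Big(1+\frac{\ell(X)+t(\|b\|^2-a^2)}{Q}\Big)^n .
\end{equation}
Consequently,
\begin{equation}\label{eq:spec}
  M_n(X,Y)=\sum_{k=0}^n\tau_{n,k}^\l\,\Pb_k(\o;X,Y).
\end{equation}
\end{prop}

\begin{proof}
For small $r_1,r_2$ we have
$$
 1-\ell(Y)-r_1p-r_2q=s\Big(1-a-\la b,y'\ra-r_1t\,\frac{1+w_0}2\Big)+(1-s)\big(1-r_2(1-t)\big).
$$
Raise this to the power $-\l-1=-(2\a+1)-(\g+1)$. Integrate in $s$ by \eqref{eq:Euler}, and then in $y'$ and $u$ by Lemma \ref{lem:key}. With $L=(1-a)t+\la b,x\ra$, the result is
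$$
 \int\EE\big(1-\ell(Y)-r_1p-r_2q\big)^{-\l-1}\d\o(Y)=(Q-r_1L)^{-\a-\frac12}\big(1-r_2(1-t)\big)^{-\g-1}.
$$
For $i+j=n$, the coefficients of $r_1^ir_2^j$ give
$$
 (\l+1)_n\int\frac{\EE(p^i)\,q^j}{(\a+\frac12)_i(\g+1)_j}\,\frac{\d\o(Y)}{(1-\ell(Y))^{\l+1+n}}
   =Q^{-\a-\frac12}\Big(\frac LQ\Big)^i(1-t)^j .
$$
Multiply by $\binom ni$ and sum. Since $L-tQ=\ell(X)+t(\|b\|^2-a^2)$, we obtain \eqref{eq:GF}.

Now take the terms of \eqref{eq:GF} that are homogeneous of degree $k$ in $(a,b)$:
\begin{equation}\label{eq:coef}
  \frac{(\l+1)_{n+k}}{k!}\,M_n\ell^k=\sum_{j=0}^k\binom nj F_{k,j},
\end{equation}
where $F_{k,j}$ is the part of degree $k$ in $(a,b)$ of $Q^{-\a-\frac12-j}\big(\ell(X)+t(\|b\|^2-a^2)\big)^j$. As a function of $X$, $F_{k,j}$ belongs to $\Pi_j$, and $F_{k,k}=\ell^k$. Hence $M_n\ell^k-\tau_{n,k}^\l\ell^k\in\Pi_{k-1}$ for every $k$, and Lemma \ref{lem:diag} gives \eqref{eq:spec}.
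\end{proof}

\subsection{The differential equation}
In terms of the Euler operator $\CE=t\partial_t+\la x,\nabla_x\ra$, the operator of \cite[Theorem 3.2]{X20} is
$$
 \CD_{\mu,\g}=t(\partial_t^2+\Delta_x)+2\la x,\nabla_x\ra\partial_t+(2\mu+d)\partial_t-\CE(\CE+2\mu+\g+d).
$$

\begin{thm}\label{thm:DE}
Let $\b=0$, $\mu>-\frac12$ and $\g>-1$. Then
$$
  \CD_{\mu,\g}f=-k(k+2\mu+\g+d)f,\qquad f\in\CV_k(\o).
$$
\end{thm}

\begin{proof}
Here $2\mu+d=2\a+1$ and $2\mu+\g+d=\l$. All terms of $\CD_{\mu,\g}$ but the last one lower the degree, so by Lemma \ref{lem:diag} it suffices to show that $\CD_{\mu,\g}$ is symmetric. For fixed polynomials $f$ and $g$, the difference $\la\CD_{\mu,\g}f,g\ra-\la f,\CD_{\mu,\g}g\ra$ is analytic in $\mu>-\frac12$. We may therefore assume $\mu\ge0$.

From the definition of $F_{k,j}$, for $k\ge1$,
$$
  F_{k,k-1}=(2\a+2k-1)\,a\,\ell^{k-1}+(k-1)\,t(\|b\|^2-a^2)\,\ell^{k-2}.
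$$
Since $t(a^2+\|b\|^2)+2a\la b,x\ra=t(\|b\|^2-a^2)+2a\ell$, differentiation gives
$$
  \CD_{\mu,\g}\ell^k=kF_{k,k-1}-k(k+\l)\ell^k .
$$
On the other hand, the $F_{k,j}$ do not depend on $n$, so \eqref{eq:coef} shows that, as $n\to\infty$,
$$
 (\l+1)_nM_n\ell^k=\frac{\fall nk}{(n+\l+1)_k}\Big(\ell^k+\frac knF_{k,k-1}+O(n^{-2})\Big).
$$
The fraction in front is $1-k(k+\l)/n+O(n^{-2})$. Also $(\l+1)_nM_n1=1$. Thus, on each $\Pi_k$,
$$
  \CD_{\mu,\g}=\lim_{n\to\infty}n\big((\l+1)_nM_n-I\big),
$$
and a limit of symmetric operators is symmetric.
\end{proof}

\begin{rem}
The last limit is the analogue of the Voronovskaja formula for Bernstein--Durrmeyer operators. The symmetry of $\CD_{\mu,\g}$ can also be seen from the integration by parts formula in \cite{X22}. Theorem \ref{thm:DE} is not used below.
\end{rem}

\section{Reproducing kernel on the cone}

In this section $\mu\ge0$ and $\g\ge-\frac12$. We add two auxiliary variables $v_1$ and $v_2$, carrying the measures $\nu_{\a-\frac12}$ and $\nu_\g$. The cases $\mu=0$ and $\g=-\frac12$, stated as limits in \cite{X20}, are covered by the definition of $\nu_{-1/2}$.

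\subsection{The case $\b=0$}
The following is \cite[Theorem 4.3]{X20}.

\begin{thm}\label{thm:main}
Let $\b=0$, $\mu\ge0$ and $\g\ge-\frac12$. For $X,Y\in\VV^{d+1}$,
$$
 \Pb_n(\o;X,Y)=\int_{[-1,1]^3}Z_{2n}^{2\a+\g+1}(\xi)\,\d\nu_{\mu-\frac12}(u)\,\d\nu_{\a-\frac12}(v_1)\,\d\nu_\g(v_2),
$$
where $\xi\in[-1,1]$ is given by
$$
 \xi=v_1\sqrt{\tfrac12\Big(ts+\la x,y\ra+u\sqrt{t^2-\|x\|^2}\sqrt{s^2-\|y\|^2}\Big)}+v_2\sqrt{1-t}\sqrt{1-s}.
$$
\end{thm}

\begin{proof}
We have $\xi=v_1\sqrt p+v_2\sqrt q$. As $0\le p\le ts$, the Cauchy--Schwarz inequality gives $|\xi|\le1$. Expand $\xi^{2n}$ by the binomial theorem and use \eqref{eq:mom}. Since $\binom{2n}{2i}(\frac12)_i(\frac12)_{n-i}=\binom ni(\frac12)_n$, we get $\EE(\xi^{2n})=(\frac12)_nM_n(X,Y)$. By \eqref{eq:pow1} and \eqref{eq:spec}, it follows that
$$
  \sum_{k=0}^n\tau_{n,k}^\l\,\EE Z_{2k}^\l(\xi)=M_n(X,Y)=\sum_{k=0}^n\tau_{n,k}^\l\,\Pb_k(\o;X,Y),\qquad n\ge0.
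$$
As $\tau_{n,n}^\l\ne0$, induction on $n$ gives $\Pb_n(\o;X,Y)=\EE Z_{2n}^\l(\xi)$.
\end{proof}

\subsection{The case $\b>0$}\label{sec:beta}
Let $\s=\a-\k$. We add two last auxiliary variables $\rho$ and $z$, carrying the measures $\fb_{\k+1,\s}$ and $\nu_\s$, and now put
\begin{equation}\label{eq:xi}
  w=\rho\,w_0+(1-\rho)z,\qquad \xi=v_1\sqrt{ts\,\frac{1+w}2}+v_2\sqrt{1-t}\sqrt{1-s}.
\end{equation}
When $\s=0$ we set $\rho=1$, which returns the earlier $w$ and $\xi$. The kernel $M_n$ is again defined by \eqref{eq:Mn}. This time we integrate in $y'$ before $s$, and so we begin with the symmetric polynomial kernel
$$
  N_i(x',y')=\frac1{(\a+\frac12)_i}\,\EE\Big[\Big(\frac{1+w}2\Big)^i\Big].
$$

\begin{lem}\label{lem:base}
For $\s\ge0$, we have $N_i(x',y')=\sum_{m=0}^i\tau_{i,m}^{2\a}\,\Pb_m(\varpi;x',y')$.
\end{lem}

\begin{proof}
By \eqref{eq:pow2}, the assertion for all $i$ is equivalent to
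\begin{equation}\label{eq:ball}
  \EE Z_m^\a(w)=\Pb_m(\varpi;x',y'),\qquad m\ge0.
\end{equation}
Let first $\s=0$. The coefficient of $r^i$ in Lemma \ref{lem:key}, with $a=0$, gives
$$
 (2\k+1)_i\int\frac{N_i(x',y')\,\d\varpi(y')}{(1-\la b,y'\ra)^{2\k+1+i}}
   =\frac{(1+\la b,x'\ra)^i}{(1-\|b\|^2)^{\k+\frac12+i}}.
$$
The terms of degree $m$ in $b$ show that $N_i\la b,\cdot\ra^m-\tau_{i,m}^{2\k}\la b,\cdot\ra^m\in\Pi_{m-1}$, and Lemma \ref{lem:diag} applies.

For $\s>0$ we use the argument of \cite{X15}. By \eqref{eq:Euler}, for small $r$,
$$
 \int(1-2rw+r^2)^{-\a-1}\,\d\fb_{\k+1,\s}(\rho)=(1-2rw_0+r^2)^{-\k-1}(1-2rz+r^2)^{-\s}.
$$
The last factor is $\sum_mC_m^\s(z)r^m$, so its integral against $\nu_\s$ is $1$. By \eqref{eq:Gegen}, $\EE Z_m^\a(w)=\EE Z_m^\k(w_0)$, which reduces \eqref{eq:ball} to the case $\s=0$.
\end{proof}

For $\s=0$, the identity \eqref{eq:ball} is the addition formula on the ball \cite{X99}, which has thus been proved along the way. We can now prove \cite[Theorem 4.5]{X20}.

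\begin{thm}\label{thm:beta}
Let $\mu\ge0$, $\b\ge0$ and $\g\ge-\frac12$. With $\xi\in[-1,1]$ as in \eqref{eq:xi},
$$
  \Pb_n(\o;X,Y)=\EE Z_{2n}^{2\a+\g+1}(\xi),\qquad X,Y\in\VV^{d+1},
$$
where $\EE$ is the integral over $u,\rho,z,v_1,v_2$.
\end{thm}

\begin{proof}
It is enough to establish \eqref{eq:spec}, for then the proof of Theorem \ref{thm:main} applies unchanged. Since $N_i$ has degree at most $i$ in each argument,
$$
  M_n(X,Y)=\sum_{i+j=n}\binom ni(ts)^iN_i(x',y')\,\frac{(1-t)^j(1-s)^j}{(\g+1)_j}
$$
is a symmetric polynomial kernel. The homogeneous polynomials of degree $k$ are spanned by the functions $f(Y)=s^kh(y')$ with $h\in\CV_m(\varpi)$ and $m\le k$. For such an $f$, Lemma \ref{lem:base}, \eqref{eq:prod} and \eqref{eq:beta} give
$$
 M_nf(X)=\frac{h(x')}{(\l+1)_{n+k}}\sum_{i=0}^n\binom nit^i(1-t)^{n-i}\,\phi(i),
$$
where $\phi(i)=\tau_{i,m}^{2\a}(2\a+1)_{i+k}=\fall im\,(i+m+2\a+1)_{k-m}$. This is a monic polynomial of degree $k$ in $i$ that vanishes at $0,\ldots,m-1$. Hence $\phi(i)=\sum_{r=m}^kc_r\,\fall ir$ with $c_k=1$. As $\sum_i\binom nit^i(1-t)^{n-i}\,\fall ir=\fall nr\,t^r$, we obtain
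$$
  M_nf(X)=\frac1{(\l+1)_{n+k}}\sum_{r=m}^kc_r\,\fall nr\,t^rh(x').
$$
The function $t^rh(x')$ belongs to $\Pi_r$ for $r\ge m$. Thus $M_nf-\tau_{n,k}^\l f\in\Pi_{k-1}$, and Lemma \ref{lem:diag} gives \eqref{eq:spec}.
\end{proof}

\begin{rem}
The substitution $\rho=\frac{1-z_1}2$, $z=z_2$ turns this into the five-fold integral of \cite{X20}. The constant in front of that integral must be the one that makes the total mass equal to $1$, as the case $n=0$ shows.
\end{rem}

\section{Reproducing kernel on the surface of the cone}

Let $d\ge2$ and $\VV_0^{d+1}=\{(x,t):\|x\|=t\le1\}$. Let $\o$ now be the probability measure on $\VV_0^{d+1}$ proportional to $t^\b(1-t)^\g$ times the surface measure. The points $x',y'$ lie on $\sph$, and we take $\varpi$ to be the normalized surface measure of $\sph$. Set
$$
  \k=\tfrac{d-2}2,\qquad \s=\tfrac{\b+1}2,\qquad \a=\k+\s,\qquad \l=2\a+\g+1,\qquad w_0=\la x',y'\ra .
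$$
The variables $\rho,z,v_1,v_2$ carry the measures $\fb_{\k+1,\s}$, $\nu_\s$, $\nu_{\a-\frac12}$, $\nu_\g$ as before, with $\rho=1$ if $\s=0$. The following is \cite[Theorem 8.2]{X20}.

\begin{thm}
Let $\b\ge-1$ and $\g\ge-\frac12$. With $\xi\in[-1,1]$ as in \eqref{eq:xi},
$$
  \Pb_n(\o;X,Y)=\EE Z_{2n}^{2\a+\g+1}(\xi),\qquad X,Y\in\VV_0^{d+1},
$$
where $\EE$ is the integral over $\rho,z,v_1,v_2$.
\end{thm}

\begin{proof}
The measures $\o$ and $\varpi$ enter Subsection \ref{sec:beta} only through \eqref{eq:prod} and Lemma \ref{lem:key}. The factorization \eqref{eq:prod} holds here because the surface measure is proportional to $s^{d-1}\d s\,\d\varpi(y')$ and $\b+d-1=2\a$. The proof of Lemma \ref{lem:key} holds for $x'\in\sph$ with $\theta=x'$, $\eta=y'$ and $B=b+\frac r2x'$, because $\varpi$ is rotation invariant and a coordinate of $y'$ has distribution $\nu_{(d-2)/2}$. The proofs of Lemma \ref{lem:base} and Theorem \ref{thm:beta} therefore apply word for word.
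\end{proof}

\end{document}
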